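# Flat Floating Phase of Fcc(110) Surfaces and Alternating Steps in a Strongly Coupled Spin-1/2 Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a strong coupling limit of the spin-1/2 chain that Santoro and Fabrizio derived from a solid on solid model of fcc (110) surfaces, and find a phase missing from their four-phase diagram. At strong coupling the $(2\times1)$ missing-row phase ends on the line $J_z\simeq-J_2/2+J^2/J_2$. Beyond this line lies a liquid of steps, equivalent to an XXZ chain of anisotropy $-1/15$ and bounded by two Pokrovsky-Talapov transitions, which we locate exactly. Up and down steps alternate in the liquid. We prove, for the full chain at small nonzero $J/J_2$, that the surface is flat on both sides of the line, and that the liquid has Néel long range order whose amplitude tends to half the step density. The liquid is therefore neither the dimer phase nor the rough phase. Standard Luttinger liquid methods give its incommensurate correlations and their scattering signatures.

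## I. Introduction

The missing-row reconstruction of Au(110) and Pt(110) disappears on heating. On Pt(110) the half-order diffraction peak also shifts. This reveals the appearance of steps, and it has been read as a sign of roughening [1]. Whether a surface can lose its reconstruction to free steps and still remain flat is an old question.

One approach treats the steps as elementary objects [2–4]. When only $(3\times1)$ steps are allowed, den Nijs [3] and Balents and Kardar [4] arrive at a Hubbard model. Attractive steps bind into pairs and produce an Ising transition to a disordered flat phase. Repulsive steps produce a Pokrovsky-Talapov (PT) transition [5] to an incommensurate phase that is *rough*. Ref. [4] obtains a flat incommensurate phase for $(p\times1)$ surfaces with $p>2$, but not for $p=2$. Bernasconi and Tosatti [6] suggested that further interactions could keep a step-dominated phase flat, through the up-down order discovered by Rommelse and den Nijs [7].

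A second approach starts from a microscopic solid on solid (SOS) model. Santoro and Fabrizio [8] added a fourth-neighbor coupling to the body-centered SOS model and mapped the result onto a spin chain. Bosonization and diagonalization of up to 28 sites gave four phases: unreconstructed (Néel), $(2\times1)$, rough, and disordered flat (dimer). The $(2\times1)$ phase was found to melt into the dimer phase along an Ising line. Size effects prevented them from following this line past $J_z\approx0$, where they suspected that it merges with roughening. Later work confirmed the same four phases [9]. In a related model, Bastiaansen and Knops [10] considered deconstruction by free alternating steps and found that it does not occur.

Here we approach the unresolved end of the deconstruction line from strong coupling, with the Hamiltonian of Ref. [8] unchanged. In terms of its couplings, defined below, set

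$$\epsilon=J/J_2,\qquad J_z=-\tfrac12J_2+\kappa\,J^2/J_2 .\tag{1}$$

Our phase diagram for $\epsilon\to0$ is the following.

| Range | Steps per site | Surface |
|---|---|---|
| $\kappa>1$ | $s=0$ | $(2\times1)$ missing-row |
| $-19/30<\kappa<1$ | $0<s<1/3$ | flat liquid of alternating steps |
| $\kappa<-19/30$ | $s=1/3$ | $(3\times1)$ missing-row |

The mechanism is geometric. Steps cannot cross at leading order, and two consecutive steps of equal sign take up two more sites than two of opposite sign. The pressure of the liquid then forces the signs to alternate.

We prove the limiting energy and step density (Theorem 1), and flatness and long range order at nonzero $\epsilon$ (Theorem 2). The power laws of Section V, and their survival at nonzero $\epsilon$, rest on the usual Luttinger liquid and renormalization arguments and are not claimed as theorems. We do not determine how the new phase ends at intermediate coupling.

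Section II derives the strong coupling Hamiltonian and Section III solves it. Section IV proves flatness. Section V treats correlations and scattering. The operator bounds used along the way are proved in the appendix.

## II. The spin chain and its strong coupling counterpart

Let $h_i$ be the heights along a line crossing the missing rows, and put $\sigma_i=2S^z_i=h_{i+1}-h_i=\pm1$. The chain of Ref. [8] is

$$H_S=-\frac J2\sum_iX_i+\sum_i\Big[J_zS^z_iS^z_{i-1}+J_2S^z_iS^z_{i-2}+\frac{J_2}2S^z_iS^z_{i-3}\Big],\tag{2}$$

where $X_i=S^+_iS^-_{i-1}+S^-_iS^+_{i-1}$. It is the time-continuum limit of the SOS model, with $J=2e^{-4\beta K_{2y}}$, $J_z=8\beta(K_{2x}+3K_4)$ and $J_2=16\beta K_4$.

We work with the variables $t_i=\sigma_{i-1}\sigma_i$, which equal $-1$ at the extrema of the profile. The operator $X_i$ vanishes unless $t_i=-1$. In that case it performs a *flip*, which changes $h_i$ by $\pm2$ and reverses $t_{i-1}$ and $t_{i+1}$. Define

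$$Q_i=\tfrac14\big(2-t_i+t_{i-1}t_i+t_it_{i+1}+t_{i-1}t_it_{i+1}\big).$$

Checking the eight cases shows that $Q_i=1$ if $i$ is an extremum adjacent to another extremum, or if $t_{i-1}=t_i=t_{i+1}=1$. Otherwise $Q_i=0$. We call a site with $Q_i=1$ a *defect*. Up to a constant, the diagonal part of (2) is

$$\tfrac12J_2\sum_iQ_i+\tfrac14\big(J_z+\tfrac12J_2\big)\sum_it_i .\tag{3}$$

A *ramp* is the monotone stretch between two consecutive extrema. An interval is *regular* if its $t$ sequence contains neither $--$ nor $+++$, so that its ramps have length 2 or 3. Ramps of length 2 build the $(2\times1)$ surface. A ramp of length 3 is a $(3\times1)$ *step*, either up or down.

At $J=0$, with $\mathcal K=K_{2x}/K_4$, a ramp of length $n\ge2$ has energy $\frac12J_2[(n-3)_++(\mathcal K+4)(n-2)/4]$. All regular profiles are thus degenerate at $\mathcal K=-4$, and Eq. (1) magnifies this point. The same formula gives a $(3\times1)$ ground state throughout $-10<\mathcal K<-4$, which corrects the sequence of $(n\times1)$ states quoted in Refs. [8,9].

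In units of $J^2/J_2$, and with a convenient additive constant, we take the open chain

$$H_L=\sum_{i=1}^L\Big[\frac{Q_i}{2\epsilon^2}+\frac\kappa4t_i+\frac1{20}\Big]-\frac1{2\epsilon}\sum_{i=3}^{L-2}X_i ,\tag{4}$$

acting on $t_0,\dots,t_{L+1}$. Its lowest eigenvalue is $E_L$, and $e(\epsilon,\kappa)=\lim E_L/L$. The magnetization is not fixed, so the surface is free to tilt. Throughout, $c$ and $C$ denote positive constants that depend only on $\kappa$.

Consider a flip in a regular profile. It creates $\nu=5$, $4$ or $3$ defects when the two adjoining ramps have lengths $(2,2)$, $(2,3)$ or $(3,3)$, respectively. A second order process through such a state has amplitude $-1/(2\nu)$.

After the flip at $i$ we have $t_{i-1}=t_i=t_{i+1}=-1$, so only a flip at $i$ or $i\pm1$ can restore regularity. A flip at $i$ undoes the first one. This gives the extremum a self-energy $-\frac1{10}$, $-\frac18$ or $-\frac16$.

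A flip at $i+1$ restores regularity only if initially $(t_{i-3},\dots,t_{i+4})=(-,+,+,-,+,-,+,-)$, and the case $i-1$ is the mirror image. The only off-diagonal process is therefore the *move*

$$h=(0,1,2,3,2,1,2,3)\ \longleftrightarrow\ (0,1,2,1,0,1,2,3),\tag{5}$$

up to shifts and reversal of the heights. It has $\nu=4$. It carries a step across two short ramps and preserves the sign of the step.

Suppose there are $N$ steps, among which $N_{33}$ pairs are adjacent. Up to end effects there are $(L-N)/2$ extrema, and $\sum t_i=N$. The self-energies add up to

$$-\tfrac1{20}(L-N)+2N\big(\tfrac1{10}-\tfrac18\big)+N_{33}\big(-\tfrac1{10}+\tfrac28-\tfrac16\big)=-\tfrac1{20}L-\tfrac1{60}N_{33}.$$

Writing $M$ for the sum of all moves, we obtain the step Hamiltonian

$$H_{\rm eff}=-\tfrac18M+\tfrac\kappa4N-\tfrac1{60}N_{33}.\tag{6}$$

Two lemmas, proved in the appendix, make this expansion uniform in the volume. Let $P_I$ project on the profiles that are regular on $I$. Put $P_i=P_{[i-3,i+3]}$ and $X_i'=(1-P_i)X_i(1-P_i)$.

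**Lemma 1.** *For small $\epsilon$ there is a unitary $U=e^{\epsilon A}$, with $A$ a sum of bounded finite range terms, such that*

$$\tilde H_L=U^\dagger H_LU=\sum_i\Big[\frac{Q_i}{2\epsilon^2}-\frac{X_i'}{2\epsilon}+G_i\Big]+R.\tag{7}$$

*The $G_i$ are bounded, of finite range and independent of $\epsilon$, and between regular profiles they give the terms of $H_{\rm eff}$. The remainder $R$ is a sum of terms supported on intervals. Those meeting an interval $I$ have total norm at most $C\epsilon|I|$. Every term of (7) depends only on the form of $H_L$ on its support.*

**Lemma 2.** *For every set of sites $\Lambda$,*

$$H_L-E_L\ \ge\ \frac c{\epsilon^2}\sum_{i\in\Lambda}Q_i-C|\Lambda|,\tag{8}$$

*and the same holds for $\tilde H_L$.*

In particular, defects have density $O(\epsilon^2)$ in a ground state.

## III. Analysis of the step model

Moves conserve the number of steps and the sequence of their signs. Two consecutive steps of opposite sign are separated by $2m$ short ramps, and two of equal sign by $2m+1$, where $m\ge0$. In both cases a step can advance into the gap exactly when $m\ge1$.

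We represent each step by a particle and each gap by $m$ holes. This squeezing is familiar from the ANNNI model [11] and from chains of extended particles [12]. For alternating signs, $H_{\rm eff}$ becomes $H_{XXZ}+\kappa N/4$, where

$$H_{XXZ}=-\tfrac18\sum_j\big(b_j^\dagger b_{j+1}+{\rm h.c.}\big)-\tfrac1{60}\sum_jn_jn_{j+1}.\tag{9}$$

This hard-core boson model is the XXZ chain with anisotropy $-1/15$. For any other sign sequence the hopping is the same, and the attraction is absent between equal signs. With $N_h$ holes and $N_=$ consecutive pairs of equal sign, the length of the profile is

$$L=3N+4N_h+2N_=+O(1).\tag{10}$$

Let $u(\rho)$ be the ground state energy per site of (9) at density $\rho$. We use the following facts from the Bethe ansatz solution [13,14]. The function $u$ is continuously differentiable and strictly convex, and

$$u(\rho)=-\frac\rho4+\frac{\pi^2\rho^3}{24}+O(\rho^4),\qquad u(1-\rho)=u(\rho)-\frac{1-2\rho}{60}.\tag{11}$$

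**Theorem 1.** *For every $\kappa$,*

$$\lim_{\epsilon\to0}e(\epsilon,\kappa)=e_0(\kappa)=\min_{0\le\rho\le1}\frac{u(\rho)+\kappa\rho/4}{4-\rho}.\tag{12}$$

*The density of steps tends to $s(\kappa)=\rho/(4-\rho)$, where $\rho$ is the minimizer, uniformly over translation invariant ground states.*

*Proof.* Use the XXZ ground state with alternating signs as a trial state for (7). This gives $e\le e_0+C\epsilon$.

For the lower bound, note that $X_i'\le1-P_i\le\sum_{|j-i|\le2}Q_j$. The first two terms of (7) therefore have a nonnegative sum, and we drop them. Cut the chain into segments of $n$ sites. By Lemma 2, in the ground state of $\tilde H_L$ each segment is regular with probability $1-O(n\epsilon^2)$. Up to an error $C(1/n+\sqrt n\,\epsilon)$ per site, we may replace $\sum G_i+R$ by $H_{\rm eff}$ on each segment.

In any sign sector the energy of a segment is at least

$$(N+N_h)\big[u(\rho)+\kappa\rho/4\big]-C\ \ge\ e_0\,(3N+4N_h)-C\ \ge\ e_0n-C',$$

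where $\rho=N/(N+N_h)$. The last inequality uses (10) and $e_0\le0$. Letting $\epsilon\to0$ and then $n\to\infty$ proves (12).

In terms of $s$, the function minimized in (12) is $\frac{1+s}4u\big(\frac{4s}{1+s}\big)+\frac\kappa4s$, which is strictly convex. The minimizer is thus unique, and $e_0'=s/4$. In a ground state, $\langle t_i\rangle/4$ lies between the one-sided $\kappa$ derivatives of the concave function $e(\epsilon,\kappa)$. Hence $\langle t_i\rangle\to s$. Finally, $\langle t_i\rangle$ differs from the step density by at most a constant times the defect density. ∎

By (11), $s=0$ for $\kappa\ge1$. Just below this threshold,

$$s\simeq\frac1\pi\sqrt{\frac{1-\kappa}8},\qquad e_0\simeq-\frac{\sqrt2}{24\pi}(1-\kappa)^{3/2}.\tag{13}$$

At $\rho=1-y$, the function in (12) exceeds its value at $\rho=1$ by

$$\frac1{3+y}\Big[-\frac y3\Big(\kappa+\frac{19}{30}\Big)+\frac{\pi^2y^3}{24}+O(y^4)\Big].$$

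Thus $s=1/3$ for $\kappa\le-19/30$, and just above that value

$$\frac13-s\simeq\frac4{9\pi}\sqrt{\frac83\Big(\kappa+\frac{19}{30}\Big)}.\tag{14}$$

Between the two thresholds $s(\kappa)$ is continuous and strictly decreasing. Both singularities are of PT type, with a one-sided specific heat exponent $1/2$. The Ising line of Ref. [8] has a logarithmic specific heat instead.

## IV. The step liquid as a flat phase

Theorem 1 does not settle flatness. At third order in $J$ steps can cross, and a small density of errors in their alternation might roughen the surface. The usual expansions around a gapped state are unavailable, because (9) is gapless. We use a Peierls argument that needs only lower bounds on energies.

As in Ref. [8], let

$$P^2_{p\times1}=\lim_{n\to\infty}\frac1{n^2}\Big\langle\Big|\sum_{j=1}^ne^{i\pi j/p}S^z_j\Big|^2\Big\rangle .$$

**Theorem 2.** *Let $\kappa\ne1$. For all sufficiently small $\epsilon>0$, the chain (2) has a translation invariant ground state in which*

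$$\big\langle e^{c|h_n-h_0|}\big\rangle\le C\qquad\text{for all }n.\tag{15}$$

*In this state $P^2_{1\times1}\to s(\kappa)^2/4$ as $\epsilon\to0$. If $\kappa>1$, then also $P^2_{2\times1}\to1/8$, the value for the perfect missing-row surface.*

For $\kappa<1$ the state is flat, unlike the rough phase. It also has $P_{1\times1}\neq0$, unlike the dimer phase. The rest of this section proves the theorem.

### Costly blocks

Let $B_k=[z-k\ell,z+k\ell]$, with $\ell$ large and even. For $\kappa<1$ we consider the projectors on two events:

1. $B_3$ is regular and contains two consecutive steps of equal sign.
2. $B_1$ is regular and contains no step.

For $\kappa>1$ we consider instead the projector on a third event:

3. $B_3$ is regular and contains a step.

Write $Y_z$ for any one of the applicable projectors. The appendix proves the following bound.

**Lemma 3.** *There is $\gamma>0$, depending only on $\kappa$, and for each small $\epsilon$ an infinite sequence of lengths $L$, with the following property. If $\ell\epsilon$ is small, and the centers $z\in Z$ have disjoint blocks $B_7$ inside the chain, then*

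$$H_L-E_L\ \ge\ \sum_{z\in Z}\Big(\gamma Y_z-\frac C\ell-C\ell^2\epsilon\Big).\tag{16}$$

The errors in (16) grow with the number of chosen blocks and are independent of $L$.

For such an $L$, choose a ground state $\psi\ge0$. This is possible because the off-diagonal elements of $H_L$ are nonpositive. Expanding $\langle\psi|e^{-\tau(H_L-E_L)}|\psi\rangle$ in flips defines a stationary probability measure on surfaces $h_i(\tau)$, whose fixed-time distribution is $\psi^2$.

Let $F_\tau$ be a diagonal operator. Mark a set of flips that is closed under reversal, and let $X^*_\tau$ be the corresponding part of $\sum X_i$. The Feynman-Kac formula, with the time-ordered exponential bounded by its norm, gives

$$\mathbb E\,e^{\int F_\tau d\tau+\lambda\,\#\{\text{marked flips}\}}\le\exp\int\Big[E_L-\min{\rm spec}\Big(H_L-F_\tau-\frac{e^\lambda-1}{2\epsilon}X^*_\tau\Big)\Big]d\tau .\tag{17}$$

We also need an elementary bound on $X_i$. Since $P_iX_iP_i=0$, we have $|\langle v|X_i|v\rangle|\le2\|(1-P_i)v\|$ for unit vectors $v$. Hence, for any $\theta>0$,

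$$\pm\frac{X_i}\epsilon\le\frac\theta{\epsilon^2}\sum_{|j-i|\le2}Q_j+\frac1\theta .\tag{18}$$

### Bad cells are rare

Take integers $\tau_0$, $w$ and $1/\delta$, and set $\ell=8\tau_0w/\delta$. Divide time into bins of length $\delta$. The cell $(m,n)$ is $B_1\times[n\tau_0,(n+1)\tau_0]$, with center $z=m\ell$. A time is *quiet* for the cell if $B_5$ is regular.

The cell is *bad* if one of the following happens during $[(n-2)\tau_0,(n+2)\tau_0]$, and *good* otherwise.

- (a) A flip occurs in $B_4$, and $B_5$ is irregular both before and after it.
- (b) The non-quiet times have total length at least $\tau_0/4$.
- (c) In some time bin, some $w$ consecutive sites of $B_4$ carry at least $w/4$ flips.
- (d) An applicable $Y_z$ equals 1 for a total time of at least $\tau_0/2$.

Consider cells whose indices $m$ agree modulo 15 and whose indices $n$ agree modulo 4. Their enlarged space-time regions do not overlap. By (17) and Markov's inequality, the probability that all of them are bad for one given reason is at most a product of one factor per cell:

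| Event | Choice in (17) | Bound used | Factor |
|---|---|---|---|
| (a) | mark these flips, $e^\lambda=\epsilon^{-1/2}$ | (8) times $C\ell\sqrt\epsilon$ | $\sqrt\epsilon\,e^{C\ell^2\tau_0\sqrt\epsilon}$ |
| (b) | $F=(1-P_{B_5})/\epsilon$ | (8) times $C\epsilon$ | $e^{-\tau_0/(4\epsilon)+C\ell\tau_0\epsilon}$ |
| (c) | mark the rectangle, $\lambda=1$ | (18) and (8) | $C(\ell\tau_0/\delta)\,e^{-w/4+Cw\delta}$ |
| (d) | $F=\gamma Y_z$ | (16) | $e^{-\gamma\tau_0/2+C\tau_0(1/\ell+\ell^2\epsilon)}$ |

In (a) we used $X^*\le9\ell(1-P_{B_5})$. In (a) and (b), the right side of (8) may be multiplied by a number smaller than one because $H_L-E_L\ge0$. The prefactor in (c) counts the possible rectangles.

Fix $\delta$ so that $C\delta\le1/8$. Then take $\tau_0$ large, $w$ large and $\epsilon$ small, in this order. All the factors become smaller than any prescribed $\alpha_0$. There are 60 residue classes, and at most five reasons for being bad. For any $k$ cells away from the ends of the chain, it follows that

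$$\mathbb P(\text{all }k\text{ are bad})\le\alpha^k,\qquad\alpha=\big(5\alpha_0^{1/5}\big)^{1/60}.\tag{19}$$

### Good cells are flat

Put $d=3$ for $\kappa<1$ and $d=2$ for $\kappa>1$. In a regular profile, the short ramps between two steps stay within three consecutive heights, and each step shifts this band by one. Therefore, if $B_3$ is regular and contains two heights differing by more than $d$, event 1 or event 3 holds, respectively.

We claim that for a good cell, the heights on $B_2\times[(n-1)\tau_0,(n+2)\tau_0]$ differ by at most $d$.

Since (a) fails, a non-quiet period can contain flips in $B_4$ only at its two ends. By the enumeration in Section II, the profile on and near $B_3$ changes by at most one move between successive quiet periods. Equation (5) shows that every height produced by a move was already present within four sites. Likewise, a single flip from a regular profile produces a height already present two sites away.

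Take any height attained in the stated region. Since (b) fails, it is attained within two sites of $B_2$ at a quiet time later than $(n-\frac54)\tau_0$. Follow it backward through the quiet periods. Whenever a move has changed the height at the current site, jump by at most four sites to one where the value was already present.

Each jump requires a flip at the site being left. Since (c) fails, the displacement is at most $w$ per bin, and so at most $\ell/2$ in total. The height is thus present in $B_3$ at every quiet time in $[(n-2)\tau_0,(n-\frac54)\tau_0]$. These times have total length at least $\tau_0/2$. Two heights differing by more than $d$ would then imply (d), which proves the claim.

For $\kappa<1$, the failure of (b), and of (d) for event 2, shows that a good cell itself contains a step at some time. It therefore attains all four heights of its band. Each adjacent cell lies inside the region covered by the claim, so *adjacent good cells have the same band of four heights*.

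For $\kappa>1$, the claim excludes steps in $B_2$ at quiet times, and hence moves in its interior. The cell shows one fixed $(2\times1)$ profile at all these times. Adjacent good cells overlap and share a quiet time, so *they have the same $(2\times1)$ profile*.

### The Peierls argument

Fix two sites $x,y$ at time zero, far from the ends. Form clusters of bad cells, allowing diagonal adjacency. Let $D$ be the size of the largest cluster that contains or surrounds the cell of $x$ or of $y$, with $D=0$ if there is none. Counting clusters and using (19) gives $\mathbb P(D\ge k)\le(C\alpha)^k$. Clusters reaching from near $[x,y]$ to the ends of the chain have vanishing probability as $L\to\infty$.

Going around the bad clusters gives a path of good cells that joins cells within distance $D$ of those of $x$ and $y$. Since neighboring heights differ by one,

$$|h_x-h_y|\le C\ell(D+1).$$

Average $\psi$ over translations and take a limit point along the lengths of Lemma 3. The result is a translation invariant ground state, and it satisfies (15). This state does not depend on the choice of $\tau_0$ and $w$.

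It remains to compute the order parameters. With probability $1-C\alpha-C\ell\epsilon^2$, we have $D=0$ and time zero is quiet for both cells. For $\kappa>1$ the two cells then show the same perfect profile, which gives the stated limits.

For $\kappa<1$ they have a common band $\{a,\dots,a+3\}$. Every up step starts at height $a$ and every down step at height $a+3$. We may take $h_j\equiv j\pmod2$. Then *every step, whether up or down, contributes $(-1)^a$ to $\sum_j(-1)^j\sigma_j$*, while short ramps contribute zero.

Averaging over pairs of cells, $4P^2_{1\times1}$ equals the mean square of the step density, up to $O(\alpha+1/\ell+\ell\epsilon^2)$. The ergodic components of the state are ground states, so Theorem 1 makes this mean square tend to $s^2$. Since $\alpha$ and $1/\ell$ can be made arbitrarily small as $\epsilon\to0$, Theorem 2 follows. ∎

## V. Correlation exponents and scattering from the step liquid

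We now use the standard long distance description of the XXZ chain [15,16]. The number of particles on $j$ consecutive sites is $\rho j+\phi$, where $\phi$ behaves as a Gaussian variable of variance $(K/\pi^2)\ln j$. The Luttinger parameter $K(\rho)$ equals 1 at $\rho=0$ and $\rho=1$ and is largest at half filling, so that

$$1\le K\le\frac\pi{2\arccos(1/15)}<1.05 .$$

Each ramp advances the phase $\vartheta$ of the corrugation by $\pi$. A stretch of $x$ sites with $N$ steps therefore has $\vartheta=\frac\pi2(x-N)$. Eliminating $j$ from $x=4j-N$ and $N=\rho j+\phi$ gives $N=sx+(1+s)\phi$. The Gaussian average of $e^{i\vartheta}$ then yields

$$\langle S^z_0S^z_x\rangle\simeq\frac{s^2}4(-1)^x+{\rm const}\,\frac{\cos qx}{x^\eta},\qquad q=\frac\pi2(1-s),\quad\eta=\frac{K(1+s)^2}8.\tag{20}$$

The liquid is thus a *floating* phase, with neither $(2\times1)$ nor $(3\times1)$ long range order. The second term of (20) distinguishes it from the ordinary unreconstructed surface. The exponent $\eta$ equals $1/8$ and $2/9$ at the two thresholds. These are the PT values for periods four and three.

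Three kinds of perturbation could destabilize this phase at nonzero $\epsilon$.

*Step crossings* create neighbors of equal sign. Theorem 2 shows that they do not destroy the up-down order.

*Dislocations* turn four steps into three holes and change $\vartheta$ by $2\pi$. They are relevant when their scaling dimension $1/(2\eta)$ is below 2 [17]. Here $1/(2\eta)\ge9/(4K)>2.14$.

*Pinning to the lattice* arises from terms $\cos m\vartheta$, possibly multiplied by $(-1)^x$, and requires $mq$ to be a multiple of $\pi$. For $\pi/3<q<\pi/2$, this means either $m=5$ with $s=1/5$, or $m\ge6$. The dimension $m^2\eta/2$ is at least $9/4$ in both cases.

By the usual renormalization criterion, the floating phase is therefore stable throughout the window $-19/30<\kappa<1$.

In the SOS variables,

$$\kappa=32\beta^2K_4(K_{2x}+4K_4)\,e^{8\beta K_{2y}}.$$

For $K_{2x}/K_4$ slightly above $-4$, heating lowers $\kappa$ through 1 at a deconstruction temperature $T_D$. The half-order Bragg peak then becomes a power law singularity. It moves by $\Delta q=\pi s/2$, which grows as $(T-T_D)^{1/2}$.

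For linear shadowing factors, Ref. [8] shows that the coherent antiphase specular intensity is proportional to $P^2_{1\times1}$. This intensity vanishes in the dimer and rough phases. In the step liquid, as $\epsilon\to0$, it obeys

$$P^2_{1\times1}=(\Delta q/\pi)^2,\tag{21}$$

so it *grows* linearly above $T_D$. A shift of the half-order peak, of the kind seen on Pt(110), therefore need not imply that the surface is rough.

In conclusion, the strong coupling end of the deconstruction line in the chain of Ref. [8] follows neither of the scenarios considered there. The missing-row phase gives way to a flat liquid of alternating steps, with PT singularities in the limit $\epsilon\to0$. Our bounds are not uniform as $\kappa\to1$, so they leave open a range of $\kappa$ whose width vanishes with $\epsilon$. How this part of the phase diagram joins the Ising and roughening lines near $J_z\approx0$ remains to be determined.

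## Appendix: Derivation of the operator bounds

### Proof of Lemma 1

We use a local Schrieffer-Wolff transformation, as in Ref. [18]. Let $\nu_i$ be the number of defects created by a flip at $i$ when $P_i=1$. Set

$$A=\sum_i\big(X_iP_i\nu_i^{-1}-{\rm h.c.}\big),\qquad X^\circ=\sum_i(X_i-X_i'),\qquad X'=\sum_iX_i'.$$

Then $[\sum Q_i,A]=X^\circ$. Expand $e^{-\epsilon A}H_Le^{\epsilon A}$ in nested commutators. The terms $X^\circ/(2\epsilon)$ cancel, and the terms of order $\epsilon^0$ are

$$\sum_iG_i=\sum_i\Big(\frac\kappa4t_i+\frac1{20}\Big)-\frac14[X^\circ,A]-\frac12[X',A].$$

We assign a product of flips at $i$ and $j$ to $G_{\min(i,j)}$. Between regular profiles the last commutator vanishes, and the first gives the amplitudes $-1/(2\nu)$ used in Section II.

A $k$-fold commutator of a local term with $A$ lives on at most $Ck$ sites and has norm at most $C^kk!$. Its coefficient is $\epsilon^{k-2}/k!$, $\epsilon^{k-1}/k!$ or $\epsilon^k/k!$. Summing the terms with a positive power of $\epsilon$ gives the bound on $R$. The same expansion shows that $\|U^\dagger OU-O\|\le C\epsilon|I|\,\|O\|$ for any $O$ supported on an interval $I$. ∎

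### Proof of Lemma 2

Let $\Lambda_r$ be the set of sites within distance $r\ge10$ of $\Lambda$. Given any state, measure all the $t_i$ in $\Lambda_r$. In each interval of $\Lambda_r$, keep the two outermost values at each end, unless that end is an end of the chain. Overwrite the rest with ramps of lengths 2 and 3.

This can be done so that no $Q_i$ increases and all $Q_i$ in $\Lambda_{r-2}$ vanish. Indeed, a kept pair $++$, $+-$ or $-+$ has a regular continuation, and a kept pair $--$ was already defective. Every remaining length of at least 2 is a sum of twos and threes.

The operation sets $\langle X_i\rangle$ to zero on $\Lambda_{r+1}$ and leaves the other $\langle X_i\rangle$ unchanged. The new state has energy at least $E_L$. Using (18), we obtain

$$H_L-E_L\ge\frac1{2\epsilon^2}\sum_{\Lambda_{r-2}}Q_i-\frac{5\theta}{2\epsilon^2}\sum_{\Lambda_{r+3}}Q_i-C(1+\theta^{-1})\,r|\Lambda|.$$

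Multiply by $2^{-r}$ and sum over $r\ge10$. For each site, the negative coefficient of $Q_i$ is at most $160\theta$ times the positive one. Choosing $\theta=1/320$ gives (8). The bound for $\tilde H_L$ follows from $U^\dagger Q_iU\ge\frac12Q_i-C\epsilon^2$. ∎

### Proof of Lemma 3

We compare the chain with shorter chains at a fixed pressure $p$. For $\kappa<1$ take $p=-e_0/2>0$. For $\kappa>1$ take $p=-C\epsilon$, with $C$ large. In both cases the bound $e\le e_0+O(\epsilon)$ gives $e+p<0$, so $E_L+pL\to-\infty$. There are therefore infinitely many $L$ with

$$E_{L'}+pL'\ge E_L+pL\qquad\text{for all }L'\le L.\tag{A1}$$

These are the lengths in the lemma. Write $\mathcal F=\tilde H_{L'}+pL'$ on the direct sum of all chains with $L'\le L$.

For each event we construct an isometry $V$ that may shorten the chain and may write in an auxiliary register. It involves only the variables in $B_6$. It leaves the profile unchanged if $B_6$ is irregular. Otherwise it keeps $B_6$ regular and does not alter the sites near its ends.

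Such a $V$ preserves $\sum Q_i$, the projector $P=P_{B_7}$, and every term of (7) whose support misses $B_6$. The other terms of $R$ have total norm at most $C\ell\epsilon$. Let $G$ be the sum of the terms $G_i$ and $-X_i'/(2\epsilon)$ that meet $B_6$. The Cauchy-Schwarz inequality gives

$$\pm(G-PGP)\le\Xi,\qquad\Xi=C\ell\epsilon+\frac{C\ell}\epsilon(1-P).$$

Up to errors of the form $\Xi$, we need only follow the effect of $V$ on $H_{\rm eff}+pL'$, for profiles regular on $B_7$.

**Event 1.** We delete one short ramp between two equal steps. The choice of the ramp must vary slowly with the profile, as in the IMS localization formula, so that little hopping energy is lost.

Let $\chi$ equal 1 on $B_3$ and fall linearly to zero at the ends of $B_4$. Let $\zeta$ rise linearly from 0 at $z-5\ell$ to 1 at $z-4\ell$, and be constant elsewhere. For a profile $f$, let $x_1<x_2<\dots$ be the left ends of its steps in $B_6$. Set $a_k=\chi(x_k)\chi(x_{k+1})$ if steps $k$ and $k+1$ have equal sign, and $a_k=0$ otherwise. Set also $\Phi_k=\sum_{j\le k}\zeta(x_j)$.

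Let $f_k$ be obtained by deleting from the $t$ sequence the short ramp that follows step $k$. Fix a smooth normalized function $\varphi\ge0$ supported in $[-\frac14,\frac14]$, and define

$$V|f\rangle=\Big(1+\sum_ka_k^2\Big)^{-1/2}\Big[|f\rangle\otimes\varphi+\sum_ka_k\,|f_k\rangle\otimes\varphi(\cdot-\Phi_k)\Big].$$

The number $\Phi_k$ can be read from $f_k$. In a given shortened profile, its values for different steps to the right of $z-4\ell$ differ by nonzero integers. A move changes it by at most $4/\ell$. Deletions at different steps therefore have orthogonal registers, even when the shortened profiles differ by a move. In particular $V$ is an isometry.

A deletion turns a gap of $2m+1$ short ramps into one of $2m$. The available moves are unchanged, and the diagonal energy changes by $0$ or $-1/60$. The amplitude of a move $f\to g$ is multiplied by $\langle v(f),v(g)\rangle$, where $v(f)$ is the unit vector proportional to $\big(1,\,(a_k\varphi(\cdot-\Phi_k))_k\big)$.

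A move alters at most two of the $a_k$, each by at most $4/\ell$. Hence

$$1-\langle v(f),v(g)\rangle=\tfrac12\|v(f)-v(g)\|^2\le C/\ell^2 .$$

Each profile has at most $C\ell$ moves in the block, so the hopping changes by at most $C/\ell$ in norm. When $Y_zP=1$, some $a_k$ equals 1, and two sites are deleted with probability at least $1/2$. Absorbing $Y_z(1-P)$ into $\Xi$, we obtain

$$V^\dagger\mathcal FV\le\mathcal F-pY_z+C/\ell+\Xi.\tag{A2}$$

**Event 2.** If $B_6$ is regular and $B_1$ contains no step, delete $\ell$ sites from the middle of $B_1$. Otherwise do nothing. The diagonal part of $H_{\rm eff}$ is unchanged. The only moves lost are those that change $Y_z$, and they occur at the two ends of $B_1$. Thus

$$V^\dagger\mathcal FV\le\mathcal F-\ell\,(pY_z-C/\ell)+\Xi.\tag{A3}$$

**Event 3.** Choose an integer $r$ uniformly in $[3\ell+10,4\ell]$ and measure $t$ on $I=[z-r,z+r]$. Store $r$ and the outcome in the register. Replace the profile between the first and last extrema of $I$ by short ramps, dropping one site if parity requires it. The term $pL'$ changes by $O(\epsilon)$.

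The hopping operator of the moves that are destroyed is bounded above by the diagonal operator that counts the available ones. Each step has at most two moves, and each adjacent pair of steps blocks two. Since $\frac28>\frac1{60}$, Eq. (6) shows that the energy decreases by at least

$$\tfrac14(\kappa-1)N_I-CN_{\partial I}.$$

Here $N_I$ counts the removed steps, and $N_{\partial I}$ counts the steps within ten sites of the ends of $I$.

Now average over $r$. The loss per step is at most $C/\ell$. The gain per step is $\frac14(\kappa-1)$ in $B_3$ and falls linearly to zero at distance $4\ell$ from $z$. Only a bounded number of steps can have a net loss. This gives (A2) with $p$ replaced by $\frac14(\kappa-1)$ in the coefficient of $Y_z$.

**Many blocks.** Apply the isometries from right to left. Each leaves the blocks still to be treated in place, and commutes with their operators $Y_z$ and $\Xi$. By (A1) and (A2), for events 1 and 3,

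$$\tilde H_L-E_L\ge\sum_{z\in Z}\big(2\gamma Y_z-C/\ell-\Xi_z\big),$$

with $2\gamma=p$ or $\frac14(\kappa-1)$, respectively.

Add $C\ell\epsilon$ times Eq. (8) for $\tilde H_L$, with $\Lambda$ the union of the blocks $B_7$. This cancels the terms $(C\ell/\epsilon)(1-P)$ at a cost of $C\ell^2\epsilon$ per block, and it at most doubles the left side. For event 2, start from (A3) and divide the final right side by $\ell$, which is allowed because $\tilde H_L-E_L\ge0$.

Finally, undoing $U$ changes each $Y_z$ by at most $C\ell\epsilon$ in norm. This proves (16). ∎
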